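\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notas}[thm]{Notations}
\numberwithin{equation}{section}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sH}{\mathcal H}
\newcommand{\sG}{\mathcal G}
\newcommand{\BB}{\mathbf B}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
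\newcommand{\y}{\mathfrak y}
\newcommand{\Strat}{{\sf Strat}(X/S,\infty)}
\newcommand{\pia}{\pi^{{\rm alg},\infty}}

\begin{document}
\title[Algebraic fundamental group over a base]{On the algebraic fundamental group over a regular base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We define generalized stratified bundles over a regular base of any dimension and characteristic. They are the representations of an affine group-scheme whose profinite completion classifies finite torsors. In characteristic $p>0$, regularity of the base is necessary.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a connected noetherian scheme, and let $X$ be a flat $S$-scheme of finite type with connected fibers and a section $x\in X(S)$.

If $S$ is the spectrum of a field and $X$ is reduced, the pointed torsors on $X$ under finite group-schemes are classified by Nori's fundamental group-scheme $\pi^N(X,x)$ \cite[Chapter~II]{N}. For $X$ smooth over a perfect field of characteristic $p>0$, Esnault and Hogadi \cite{EH} introduced the category of bundles with a stratification on some Frobenius pull-back. Their main theorem says that $\pi^N(X,x)$ is the profinite quotient of its Tannaka group-scheme $\pia(X,x)$. Tonini and Zhang \cite{TZ} extended this to arbitrary fields and to reduced schemes and stacks.

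If $S$ is a Dedekind scheme, Antei, Emsalem and Gasbarri \cite{AEG}, following \cite{Ga}, constructed $\pi^N$ when $X$ is normal or has reduced fibers. For projective $X$ over suitable discrete valuation rings, it has a tannakian description by sheaves on $X$ (\cite{MS}, \cite{HdS}). Without properness there is the description of \cite{AE}, which starts from the universal torsor itself. Stratified bundles relative to $S$ also yield a group-scheme \cite{DH}, but it misses, for instance, the Kummer $\mu_p$-torsor on $\G_m$ over $\Z_p$.

The purpose of this article is to prove the theorem of Esnault and Hogadi over \emph{every regular base} $S$, of any dimension and any characteristic. We assume that $X$ is regular at the associated points of its fibers. This holds if $X$ is regular, or has reduced fibers, or is normal with $\dim S\le 1$. We define a category $\Strat$ and a homomorphism of affine $S$-group-schemes
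\begin{equation}\label{main}
\pia(X/S,x)\longrightarrow \pi^N(X/S,x)
\end{equation}
with the following properties.
\begin{itemize}
\item[1)] Restriction to $x$ identifies $\Strat$ with the category of representations of $\pia(X/S,x)$ on vector bundles over $S$ (Theorem \ref{tannaka}).
\item[2)] The profinite group-scheme $\pi^N(X/S,x)$ classifies the pointed torsors under all finite $S$-group-schemes, and \eqref{main} is the profinite completion. It is faithfully flat on the generic fiber (Theorem \ref{comparison}).
\end{itemize}
Over a field, this gives back the theorem of \cite{EH} and its extension to pointed reduced schemes of finite type. We do not treat stacks, nor disconnected fibers, which \cite{AEG} allows. The group-scheme $\pia$ and the comparison appear to be new already over a discrete valuation ring.

In characteristic $p>0$ the assumption on $S$ is optimal: if the affine line over a noetherian ring has a fundamental group-scheme, then the ring is regular (Corollary \ref{iff}). Our group-schemes are flat if $\dim S\le1$. In general $\pi^N$ is not flat, and \eqref{main} is not surjective on the special fibers, even for smooth $X$ (Examples \ref{notonto} and \ref{notflat}).

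Here is the idea of the definition. A stratification is given by a Taylor matrix, whose entries are functions on the formal neighborhood of the diagonal in $X\times_SX$. The definition of \cite{EH} amounts to allowing $p$-power roots of such functions. We take a structure of this kind on the generic fiber only, and we ask that the entries be \emph{integral} over the ring of formal functions (Definition \ref{strat}). This makes sense in mixed characteristic.

Since the resulting category is not abelian, we follow Nori's method of forming fiber products of torsors. Over a Dedekind scheme one makes them flat by schematic closure. In higher dimension we keep the non-flat fiber product, and prove that it has local sections for the fpqc topology (Theorem \ref{fiber}). Integrality of the Taylor matrix lets us transport the base point along the fibers of $X$, up to finite coverings. To pass from finite coverings to flat ones, we use Andr\'e's theorem on big Cohen--Macaulay algebras \cite{An}, a descent lemma, and a variant of the algebra modifications of Hochster and Huneke \cite{HH}.

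\section{Nori's category over a base}

All group-schemes are affine over $S$. They are not assumed to be flat. If $G$ is of finite type, a \emph{$G$-torsor} is an $X$-scheme $Y$ with a right $G$-action which becomes trivial over an fpqc covering of $X$. By descent, $Y$ is affine of finite type over $X$, it is finite if $G$ is, and it can be pushed out along any homomorphism $G\to G'$. For finite flat $G$ this is the usual notion.

\begin{defn}
The objects of ${\sf N}(X/S,x)$ are the triples $(Y,G,y)$ formed by a finite $S$-group-scheme $G$, a $G$-torsor $Y$ and a point $y\in Y(S)$ above $x$. A morphism consists of a homomorphism of the groups and an equivariant pointed $X$-morphism of the torsors. If this category is cofiltered, we say that $X$ \emph{has a fundamental group-scheme}, and we set
$$\pi^N(X/S,x)=\varprojlim_{{\sf N}(X/S,x)}G.$$
\end{defn}

We first show which bases are possible. For a related use of Kunz's theorem, see \cite{AF}.

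\begin{prop}\label{kunz}
Let $R$ be a noetherian $\mathbb F_p$-algebra. If $\A^1_R$, pointed at $0$, has a fundamental group-scheme, then $R$ is regular.
\end{prop}
\begin{proof}
By Kunz's theorem \cite{K}, it suffices to show that the Frobenius of $R$ is flat. Let $\sum_{j=1}^n d_j^pf_j=0$ be a relation in $R$. The equations $w_j^p=f_jz$ define a pointed $\alpha_p^n$-torsor on $\Spec R[z]$. Both $\sum d_jw_j$ and $0$ are morphisms from it to the trivial $\alpha_p$-torsor. By assumption, some pointed torsor equalizes them.

Trivializing that torsor above $z=1$, we find a faithfully flat $R$-algebra $R'$ and $w\in R'^n$ with $w_j^p=f_j$ and $\sum d_jw_j=0$. By flatness, $w$ is an $R'$-linear combination of vectors $\nu\in R^n$ with $\sum d_j\nu_j=0$. So $(f_j)$ is an $R'$-linear combination of the vectors $(\nu_j^p)$, and hence an $R$-linear one, by faithful flatness. This is the equational criterion for flatness of Frobenius.
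\end{proof}

\begin{notas}\label{setting}
From now on $S$ is connected, noetherian and regular, with function field $K$. The scheme $X$ is flat and of finite type over $S$, it has connected fibers, and it is regular at every associated point of every fiber. We fix $x\in X(S)$.
\end{notas}

\begin{lem}\label{generic}
Let $G$ be an $S$-group-scheme of finite type.
\begin{itemize}
\item[1)] If $G'\subset G$ is a closed subgroup-scheme with $G'_K=G_K$, then every pointed $G$-torsor contains a pointed $G'$-torsor.
\item[2)] If $G$ is finite, then every closed subgroup-scheme $\Gamma\subset G_K$ is the generic fiber of a closed subgroup-scheme of $G$.
\end{itemize}
\end{lem}
\begin{proof}
We show 1). The group-schemes $G$ and $G'$ have the same points in flat $S$-schemes. So a cocycle defining the torsor takes values in $G'$. It defines a closed subtorsor with the same generic fiber, which therefore contains the base point.

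We show 2). Under right translation, $\Gamma$ is the common stabilizer of a basis of $\sO(G_K/\Gamma)$. The regular representation of $G_K$ is isomorphic to its dual \cite[I.8.7]{J}. So $\Gamma$ is also the common stabilizer of finitely many linear forms on $\sO(G_K)$. For a suitable invertible ideal $L\subset\sO_S$, they extend to sections of the affine $S$-scheme $\Spec\Sym(\sO_G\otimes L)$, on which $G$ acts. We take the common stabilizer of these sections.
\end{proof}

\section{Generalized stratified bundles over a base}

In this section we define generalized stratifications on bundles and on torsors, and we show that they allow parallel transport up to a finite covering.

\begin{notas}
The letter $q$ denotes a power of $p$ if ${\rm char}(K)=p>0$, and $q=1$ if ${\rm char}(K)=0$. For an object over an $S$-scheme $Z$, the superscript $(q)$ means pull-back by the $q$-th power map of $Z$.

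Let $\Delta_n$ be the $n$-th infinitesimal neighborhood of the diagonal in $X_K\times_KX_K$. A \emph{stratification} $\epsilon$ on a bundle or a torsor $E$ over $X_K$ is a compatible system of isomorphisms $\epsilon_n:p_2^*E\to p_1^*E$ over $\Delta_n$, with $\epsilon_0={\rm id}$, which satisfies the cocycle condition. It induces a stratification $\epsilon^{(q)}$ on $E^{(q)}$.

A \emph{chart} is an affine open $U=\Spec A\subset X$ lying over an affine open $\Spec R_0\subset S$. With $I$ the ideal of the diagonal, we set
$$\sP(U)=\varprojlim_n\,(A\otimes_{R_0}A)/I^n,\qquad \sP_K(U)=\varprojlim_n\,(A_K\otimes_KA_K)/I_K^n.$$
Thus $\sP_K(U)$ is a $\sP(U)$-algebra. A stratification on a bundle with a basis over $U_K$ has a \emph{Taylor matrix} with entries in $\sP_K(U)$.
\end{notas}

\begin{defn}\label{strat}
A \emph{generalized stratified bundle} is a vector bundle $E$ on $X$, together with a stratification on $E_K^{(q)}$ for some $q$, subject to the following condition: $X$ is covered by charts $U$ on which $E$ has a basis for which the entries of the Taylor matrix are integral over $\sP(U)$. Two such structures are identified if they agree after increasing $q$.

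The morphisms of the category $\Strat$ of generalized stratified bundles are the $\sO_X$-linear maps $\phi$ such that $\phi_K^{(q)}$ respects the stratifications for large $q$.
\end{defn}

The condition does not depend on the basis, and it passes to smaller charts. By the cocycle condition, the inverse of a Taylor matrix is obtained by exchanging the two factors. So $\Strat$ has direct sums, tensor products and duals.

\begin{ex}\label{first}
1) If $S=\Spec K$, the integrality condition is empty. Let moreover $K$ be perfect of characteristic $p$ and $X$ be smooth. By Katz's theorem \cite[Theorem~1.3]{Gi}, a stratification is the same as an infinite sequence of Frobenius descents. So a $t$-stratified bundle \cite[Definition~3.2]{EH} is a bundle $E$ with a stratification on $E^{(p^t)}$, and $\Strat$ is the category of Esnault and Hogadi.

2) A bundle with a stratification relative to $S$ is generalized stratified.

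3) On $\Spec\Z[z^{\pm1}]$, with $t=p_2^*z-p_1^*z$, the series $(1+t/z)^{1/n}$ defines a generalized stratified line bundle. So does $\exp(t)$ on $\Spec\Z_p[z]$, because $\exp(t)^p\in\Z_p[[t]]$. For $n>1$, neither is of type 2).
\end{ex}

Let $G$ be of finite type over $S$ and let $Y$ be a $G$-torsor. The scheme $T_Y=\Isom_G(p_2^*Y,p_1^*Y)$ is affine of finite type over $X\times_SX$. On each chart, a stratification on the $G_K^{(q)}$-torsor $Y_K^{(q)}$ yields a homomorphism
\begin{equation}\label{taylor}
\sO\big(T_Y^{(q)}|_{U\times_SU}\big)\longrightarrow\sP_K(U).
\end{equation}

\begin{defn}
A \emph{generalized stratification} on $Y$ is a stratification on some $Y_K^{(q)}$ such that the image of \eqref{taylor} is integral over $\sP(U)$ for a covering of $X$ by charts. It is again taken up to increasing $q$.

The category ${\sf S}(X/S,x)$ consists of the pointed torsors $(Y,G,y)$, with $G$ of finite type, endowed with a generalized stratification. Its morphisms are the morphisms of pointed torsors which respect the stratifications for large $q$.
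\end{defn}

A generalized stratification passes to push-outs, and to the subtorsors of Lemma \ref{generic} 1). For a bundle $E$ with $V=x^*E$, a generalized stratification on $E$ is the same as one on the pointed $GL(V)$-torsor of frames $\Isom(V\otimes\sO_X,E)$.

\begin{prop}\label{finite}
A torsor under a finite $S$-group-scheme has a unique generalized stratification. Thus ${\sf N}(X/S,x)$ is the full subcategory of ${\sf S}(X/S,x)$ of the objects with finite group.
\end{prop}
\begin{proof}
As $T_Y$ is finite over $X\times_SX$, integrality is automatic. Choose $q$ such that the relative Frobenius $G_K\to G_K^{(q)}$ kills the identity component $G_K^0$. Its image is then \'etale. So the schematic image of $T_{Y,K}\to T_{Y,K}^{(q)}$ is a subgroupoid which is \'etale over $X_K\times_KX_K$, as one sees after trivializing $Y$. Its unit section extends uniquely to each $\Delta_n$. By uniqueness, the extensions satisfy the cocycle condition.

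Locally on $\Delta_n$, two stratifications on $Y_K^{(q)}$ differ by a point of $G_K^{(q)}$ which is trivial modulo a nilpotent ideal. This point lies in the identity component, so it is killed by a power of Frobenius independent of $n$. This proves uniqueness. Applying uniqueness to push-outs shows that every morphism of finite torsors respects the structures.
\end{proof}

By an \emph{extension} of a domain $C$ we shall always mean a domain which contains $C$ and is finite over it.

\begin{lem}\label{transport}
Let $Y_1\to Y_0\leftarrow Y_2$ be morphisms in ${\sf S}(X/S,x)$, and set $Q=Y_1\times_{Y_0}Y_2$. Let $C$ be a complete noetherian local domain over $S$, and let $\y\subset C$ be a prime above the generic point of $S$. If two $S$-morphisms $a,b:\Spec C\to X$ agree on $\Spec C/\y$, then $a^*Q\cong b^*Q$ over some extension of $C$.
\end{lem}
\begin{proof}
Both morphisms factor through a chart $U$ on which the three integrality conditions hold. We choose a common $q$ for which the stratifications are compatible. The pair $(a,b)$ maps $I$ into $\y$. So it induces compatible homomorphisms $\sP(U)\to C$ and $\sP_K(U)\to\widehat{C_\y}$.

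By \eqref{taylor} we obtain compatible points of the $T_{Y_i}^{(q)}$ above $(a,b)$, with values in a finite $C$-subalgebra of $\widehat{C_\y}$. This subalgebra contains $C$. Dividing it by a prime above $(0)$ gives an extension $C'$ of $C$. A point of $T_{Y_i}^{(q)}$ in $C'$ is a point of $T_{Y_i}$ in $C'^{1/q}$. Since the $T_{Y_i}$ are of finite type, these points lie in an extension of $C$. They are compatible isomorphisms $b^*Y_i\cong a^*Y_i$.
\end{proof}

\section{Fiber products of torsors}

The goal of this section is to show that the scheme $Q$ of Lemma \ref{transport} is a torsor. We begin with three lemmas of commutative algebra.

\begin{notas}\label{local}
Let $(R,\m,k)$ be a noetherian local ring with $k$ infinite. Let $R\to B$ be a flat local homomorphism to a noetherian local ring $(B,\m_B,\kappa)$. A bar denotes reduction modulo $\m$. Let $\BB$ be a $B$-algebra such that
\begin{equation}\label{test}
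\BB\text{ is flat over }R,\qquad \bar B\to\bar\BB\text{ is injective},\qquad \m_B\BB\ne\BB.
\end{equation}
We do not assume that $\BB$ is flat over $B$.
\end{notas}

\begin{lem}\label{descent}
Let $M$ be a finite $B$-module and $M_0$ a finite $R$-module. If $M\otimes_B\BB\cong M_0\otimes_R\BB$, then $M\cong M_0\otimes_RB$.
\end{lem}
\begin{proof}
We first make an observation. Suppose that a matrix over $\bar B$ is equivalent over $\bar\BB$ to a matrix of rank $r$ with entries in $k$. By \eqref{test}, its minors of size $r+1$ vanish, and those of size $r$ generate the unit ideal. So the equivalence holds over $\bar B$, and the kernel commutes with base change.

Two finite presentations of one module become isomorphic after adding identity and zero summands. So $M$ and $M_0$ have finite free presentations $\psi:E\to E'$ and $\psi_0:V\to V'$ which are isomorphic over $\BB$. Consider the complex in degrees $0,1$
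$$\sH:\ \Hom_R(V,E)\oplus\Hom_R(V',E')\xrightarrow{\ \partial\ }\Hom_R(V,E'),$$
where $\partial(u,u')=\psi u-u'\psi_0$. Let $\sH_0$ be the analogous complex for $(\psi_0,\psi_0)$. Then $\sH\otimes_B\BB\cong\sH_0\otimes_R\BB$. Call $(u,u')$ \emph{invertible} if both components are invertible over $\kappa$. We have to find an invertible cycle.

We show by induction that there is one modulo $\m^n$ for every $n$. The observation settles $n=1$. Given one modulo $\m^n$, we have $\sH/\m^n\cong(\sH_0/\m^n)\otimes_RB$. The obstruction to lifting cycles modulo $\m^{n+1}$ induces a map
$$\delta:H^0(\sH/\m^n)\otimes_Rk\longrightarrow H^1(\sH\otimes_R\m^n/\m^{n+1}).$$
As $B$ and $\BB$ are flat over $R$, both sides are finite free $\bar B$-modules whose formation commutes with $B\to\BB$. So over $\bar\BB$, the map $\delta$ is isomorphic to the base change of the corresponding $k$-linear map for $\sH_0$. By the observation, $\ker\delta$ commutes with base change.

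Over $\bar\BB$ this kernel contains an invertible element. Since $\m_B\BB\neq\BB$, the polynomial $\det u\cdot\det u'$ is therefore nonzero on the image of $\ker\delta$ in $\sH^0\otimes_B\kappa$. As $\kappa$ is infinite, $\ker\delta$ contains an invertible element. It lifts to a cycle modulo $\m^{n+1}$.

Finally, by the Artin--Rees lemma, $\partial\sH^0\cap\m^n\sH^1\subset\m\,\partial\sH^0$ for large $n$. So a cycle modulo $\m^n$ is congruent modulo $\m$ to a cycle.
\end{proof}

A \emph{triple} $(M,M_0,\alpha)$ consists of a $B$-module $M$, an $R$-module $M_0$ and an isomorphism $\alpha:M\otimes_B\BB\to M_0\otimes_R\BB$. Morphisms are pairs of linear maps compatible with $\alpha$. A triple is \emph{finite} if both modules are finitely generated, and \emph{ind-finite} if it is the colimit of a sequence of finite triples. A morphism from a finite triple to such a colimit factors through one of the terms. It follows that ind-finite triples are stable under cokernels. They are also stable under countable sums, tensor products and symmetric powers. In a triple \emph{of algebras}, $\alpha$ is required to be an isomorphism of algebras.

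\begin{lem}\label{modify}
Let $(C,C_0,\alpha)$ be an ind-finite triple of algebras such that $C_0$ has an augmentation $C_0\to R$. Then there is a $B$-algebra homomorphism from $C$ to a faithfully flat $B$-algebra.
\end{lem}
\begin{proof}
Let $(M,M_0,\alpha)$ be a finite triple mapping to the given one. Generators of the dual of $M_0$ define a map $\theta_0:M_0\to R^r$. Every linear map from $M_0$ to a flat $R$-module factors through $\theta_0$. By Lemma \ref{descent}, there is a map $\theta:M\to B^r$ isomorphic to $\theta_0\otimes B$.

Over $\BB$, each of $\theta$ and $\theta_0\alpha$ factors through the other. So two elementary block matrices take $(\theta,0)$ first to $(\theta,\theta_0\alpha)$ and then to $(0,\theta_0\alpha)$. If $\beta\in GL_{2r}(\BB)$ is their product, then $(\theta,0)$ and $(0,\theta_0)$ form a morphism of triples $(M,M_0,\alpha)\to(B^{2r},R^{2r},\beta)$. Hence
$$C'=C\otimes_{\Sym M}\Sym B^{2r},\qquad C_0'=C_0\otimes_{\Sym M_0}\Sym R^{2r}$$
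form an ind-finite triple of algebras. The augmentation extends to $C_0'$, because its composite with $M_0\to C_0$ factors through $\theta_0$. Moreover, $M\to C'$ factors through a free module.

We iterate this construction, in such an order that every finite term of every triple obtained is eventually treated. Let $C_\infty$ be the colimit of the $B$-algebras. Every map from a finite $B$-module to $C_\infty$ factors through a free module, so $C_\infty$ is flat. Each stage maps to $\BB$ by means of its augmentation. Thus $\m_BC_\infty\ne C_\infty$.
\end{proof}

\begin{lem}\label{indfinite}
Let $G$ be an $R$-group-scheme of finite type, $Y$ a $G$-torsor over $B$, and $u\in Y(\BB)$. Then the trivialization $\alpha_u$ defined by $u$ makes $(\sO(Y),\sO(G),\alpha_u)$ an ind-finite triple.
\end{lem}
\begin{proof}
Consider the pairs $(A,h)$ with $A$ a flat $R$-algebra and $h\in G(A)$. Let $h^*$ denote left translation on $\sO(G)\otimes_RA$. Call a submodule $W\subset\sO(G)$ \emph{stable} if $h^*W\subset W\otimes A$ for all such pairs. We claim that every finite submodule $N$ lies in a finite stable one.

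By comultiplication, there is a finite submodule $N'$ with $h^*N\subset N'\otimes A$ for all $(A,h)$. Let $W$ be the set of $f$ with $h^*f\in N'\otimes A$ for all $(A,h)$. Then $N\subset W\subset N'$. Products of flat modules over a noetherian ring are flat. So a single pair $(A_1,h_1)$ excludes all elements of $N'\setminus W$, that is,
$$W=\ker\big(h_1^*:N'\to(\sO(G)/N')\otimes A_1\big).$$
For $f\in W$ we have $h_1^*h^*f=(hh_1)^*f\in N'\otimes A_1\otimes A$. By flatness of $A$, this gives $h^*f\in W\otimes A$, and the claim follows.

Thus $\sO(G)$ is the union of an increasing sequence of finite stable submodules $W$. Choose a section of $Y$ over a faithfully flat $B$-algebra $B'$. Its cocycle has values in the flat $R$-algebra $B'\otimes_BB'$. So $W\otimes_RB'$ descends to a finite submodule $W_Y\subset\sO(Y)$, and these submodules exhaust $\sO(Y)$.

It remains to see that $\alpha_u$ maps $W_Y\otimes_B\BB$ isomorphically onto $W\otimes_R\BB$. We may check this over $\BB\otimes_BB'$. This algebra is flat over $R$, and over it the two sections of $Y$ differ by a point of $G$. We conclude by stability.
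\end{proof}

We shall use the following theorem of Andr\'e \cite[Th\'eor\`eme~0.7.2]{An}, which in equal characteristic goes back to Hochster and Huneke: \emph{if $\Lambda$ is a regular local ring and $\Lambda\to\Lambda'$ is finite and injective, then there is a $\Lambda'$-algebra which is faithfully flat over $\Lambda$.}

\begin{thm}\label{fiber}
The notations are as in \ref{setting}. For $i=1,2$, let $(Y_i,G_i,y_i)\to(Y_0,G_0,y_0)$ be morphisms in ${\sf S}(X/S,x)$. Then $Q=Y_1\times_{Y_0}Y_2$ is a torsor under $H=G_1\times_{G_0}G_2$.
\end{thm}
\begin{proof}
We have $Q\times_SH\cong Q\times_XQ$, so we only have to find local sections. Say that $Q$ is \emph{split} at a point of an $X$-scheme if it has a section over a faithfully flat algebra over the local ring. This property passes to generizations and descends along flat morphisms. It is enough to show that $Q$ is split at every point of $X$. Indeed, on a chart $\Spec A$, the product of the resulting algebras is faithfully flat over the noetherian ring $A$, and $Q$ is affine over $X$.

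Fix $s\in S$ and set $e=\dim\sO_{S,s}$. Call a complete noetherian local ring $(R,\m,k)$ \emph{admissible} if it is a flat $\sO_{S,s}$-algebra with $\m=\m_sR$, and $k$ is infinite and separable over $\kappa(s)$. The completion of $\sO_{S,s}[t]$ at $\m_s[t]$ is an example. Such a ring is regular of dimension $e$.

Let $z$ be a closed point of the closed fiber of $X_R$, and let $B=\widehat\sO_{X_R,z}$. The morphism $\Spec\bar B\to X_s$ is flat with regular fibers. Hence, by \ref{setting},
\begin{equation}\label{regular}
B_\q\text{ is regular for every associated prime }\q\text{ of the $B$-module }\bar B.
\end{equation}

Call a domain $C$ over $X$ \emph{good} if $Q$ has a section over a faithfully flat algebra over an extension of $C$. If an extension of $C$ is good, then so is $C$. If $C$ is good, then so is every domain which is a $C$-algebra, by lying over. A \emph{multisection} through $z$ is a local $R$-algebra homomorphism $B\to R'$ to an extension $R'$ of $R$. The proof has four steps.

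\smallskip
\noindent\underline{Step(1)}: \emph{For every minimal prime $\p$ of $B$, there are multisections $B/\p\to R'$. For each of them, $R'$ is good if and only if $B/\p$ is.}

Let $D\neq0$ be a quotient of $B$ such that
\begin{equation}\label{height}
\dim D_\rr\ge e\quad\text{for every prime $\rr$ minimal over }\m D.
\end{equation}
Then $\dim D\ge e+d$, where $d=\dim\bar D$. Lifting a system of parameters of $\bar D$ gives a finite homomorphism $R[[t]]=R[[t_1,\dots,t_d]]\to D$. It is injective for dimension reasons. A prime above $(t_1,\dots,t_d)$ yields a multisection factoring through $D$. This applies to $D=B/\p$, since $\dim(B/\p)_\rr\ge\operatorname{depth}B_\rr\ge e$ by \cite[Theorem~17.2]{Ma}.

Now let $B/\p\to R'$ be any multisection, and let $\y$ be the kernel of $B/\p\otimes_RR'\to R'$. As $R$ is normal, $\Spec R'\to\Spec R$ is universally open \cite[14.4.4]{EGA}. So $\y$ contains a prime lying above $(0)\subset B/\p$. We apply Lemma \ref{transport} to the quotient by this prime. We obtain an extension $C$ of $B/\p$ and an $R$-algebra homomorphism $R'\to C$ such that
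\begin{equation}\label{ab}
a^*Q\cong b^*Q,\quad\text{where }\ a:B\to B/\p\subset C,\quad b:B\to R'\to C.
\end{equation}
So if $R'$ is good, then $B/\p$ is good. The converse is clear.

\smallskip
\noindent\underline{Step(2)}: \emph{If some multisection through $z$ is good, then all the $B/\p$ are good.}

By Step(1), at least one is good. Suppose that another one is not. Let $I_1$ be the intersection of the minimal primes with good quotient, $I_2$ the intersection of the others, and $D=B/(I_1+I_2)$. A multisection factoring through $D$ would contradict Step(1). So it suffices to prove \eqref{height}.

By flatness, each $B/\m^nB$ has the same associated primes $\q$ as $\bar B$. Hence $B\subset\prod B_\q$ is reduced, and
$$0\to B\to B/I_1\oplus B/I_2\to D\to0$$
is exact. By \eqref{regular}, $D_\q=0$ for these $\q$. Let $\rr$ be minimal over $\m D$, and suppose $\dim D_\rr<e$. Then the local cohomology $H^e_\m(D_\rr)$ vanishes, so
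\begin{equation}\label{cohom}
H^e_\m(B_\rr)\to H^e_\m\big((B/I_1)_\rr\big)\oplus H^e_\m\big((B/I_2)_\rr\big)
\end{equation}
is surjective. The part of $H^e_\m(B_\rr)=H^e_\m(R)\otimes_RB_\rr$ killed by $\m$ is $\bar B_\rr$, and it meets every nonzero submodule. As \eqref{cohom} is an isomorphism at the associated primes of $\bar B_\rr$, it is injective as well.

Both summands in \eqref{cohom} are nonzero. Indeed, the $j$-th one surjects onto $H^e_\m((B/\p)_\rr)$ for a minimal prime $\p$ with $I_j\subset\p\subset\rr$. Localized at a prime minimal over $\p+\m B$ and contained in $\rr$, this is the top local cohomology of a local ring of dimension $e$. Taking the parts killed by $\m$, we conclude that the local ring $\bar B_\rr$ is a direct sum of two nonzero modules. This is absurd.

\smallskip
\noindent\underline{Step(3)}: \emph{If all the $B/\p$ are good, then $Q$ is split at $z$.}

Choose extensions $C_\p$ of $B/\p$, and faithfully flat $C_\p$-algebras $A_\p$ over which $Q$ has a section. We apply Andr\'e's theorem to the following finite injections: to $B_\q\subset(C_\p)_\q$, for each $\q$ as in \eqref{regular} and the unique $\p\subset\q$, and to $R[[t]]\subset C_\p$, for one $\p$. We tensor each resulting $C_\p$-algebra with $A_\p$, and we let $\BB$ be the product.

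All factors of $\BB$ are flat over $R$. Those of the first kind make $\bar B\to\bar\BB$ injective. The last one has a point above $\m_B$. So \eqref{test} holds, and there is a point $u\in Q(\BB)$. By Lemma \ref{indfinite}, the images of $u$ in the $Y_i$ define ind-finite triples. After base change to $B$ and $R$ respectively, we have
$$\sO(Q)=\sO(Y_1)\otimes_{\sO(Y_0)}\sO(Y_2),\qquad\sO(H)=\sO(G_1)\otimes_{\sO(G_0)}\sO(G_2).$$
Hence $(\sO(Q),\sO(H),\alpha_u)$ is ind-finite. The unit of $H$ is an augmentation, so Lemma \ref{modify} applies.

\smallskip
\noindent\underline{Step(4)}: \emph{$Q$ is split at every point of the closed fiber of $X_R$.}

The section $x$ is good, because of the base point $(y_1,y_2)$. By Steps (2) and (3), $Q$ is split at its closed point. The closed fiber of $X_R$ is connected, as $X_s$ is connected and has a rational point. So it remains to show the following: if $Q$ is split at a generic point $\xi$ of this fiber, then it is split at every closed point $z$ in the closure of $\xi$.

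Let $\q$ be a prime of $B=\widehat\sO_{X_R,z}$ which is minimal over $\m B$ and lies above $\xi$. Let $\p\subset\q$ be a minimal prime. Take $R[[t]]\subset B/\p\subset C$ and $a,b$ as in Step(1), and a prime $\q'$ of $C$ above $\q$. It is minimal over $\m C$, so its height is at most $e$. By going-down, it lies above $\m R[[t]]$ and has height $e$.

Let $R_1$ be the completion of $R[[t]]$ at $\m R[[t]]$. It is admissible, because the fraction field of $k[[t]]$ is separable over $k$. The ring $\widehat{C_{\q'}}$ is finite over $R_1$ and has dimension $e$. So it has a quotient $R_1'$ which is an extension of $R_1$.

Through $a$, the domain $R_1'$ is an $\sO_{X_R,\xi}$-algebra, hence it is good. By \eqref{ab}, it is also good through $b$. But $b$ makes $R_1'$ a multisection of $X_{R_1}$ through a closed point above $z$. By Steps (2) and (3) for $R_1$, $Q$ is split at that point, and therefore at $z$.
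\end{proof}

\begin{cor}\label{cofiltered}
The categories ${\sf S}(X/S,x)$ and ${\sf N}(X/S,x)$ have finite limits. In particular they are cofiltered.
\end{cor}
\begin{proof}
The trivial group gives a final object. In Theorem \ref{fiber} we have $T_Q=T_{Y_1}\times_{T_{Y_0}}T_{Y_2}$, as one sees after trivializing $Q$. So $Q$ inherits a generalized stratification, and $(Q,H,(y_1,y_2))$ is a fiber product. If $G_1$ and $G_2$ are finite, so is $H$.
\end{proof}

\section{The group-scheme $\pia(X/S,x)$ and its profinite completion}

The notations are as in \ref{setting}. By Corollary \ref{cofiltered}, $\pi^N(X/S,x)$ exists, and we can make the following definition.

\begin{defn}
We set $\pia(X/S,x)=\varprojlim_{{\sf S}(X/S,x)}G$. The homomorphism \eqref{main} is the one induced by the inclusion of Proposition \ref{finite}. We write $\pia$ and $\pi^N$ for short.
\end{defn}

\begin{lem}\label{represent}
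For $G$ of finite type, push-out identifies $\Hom(\pia,G)$ with the set of isomorphism classes of pointed $G$-torsors with a generalized stratification. For $G$ finite, it identifies $\Hom(\pi^N,G)$ with the set of isomorphism classes of pointed $G$-torsors.
\end{lem}
\begin{proof}
As $G$ is of finite presentation, both sets of homomorphisms are of the form $\varinjlim\Hom(G_i,G)$, where $(Y_i,G_i,y_i)$ runs over the respective category. Surjectivity is clear. Two homomorphisms $G_i\to G$ with isomorphic push-outs give two parallel morphisms in the category. These are equalized further up in the system.
\end{proof}

\begin{thm}\label{tannaka}
There is a tensor equivalence $\eta$ from the category of representations of $\pia(X/S,x)$ on vector bundles over $S$ to $\Strat$, such that $x^*\circ\eta$ is the forgetful functor.
\end{thm}
\begin{proof}
A representation $W$, and likewise a morphism of representations, comes from some $G_i$. We let $\eta(W)=Y_i\times^{G_i}W$ be the associated bundle, with its induced generalized stratification. This is a tensor functor. The base point gives $x^*\eta(W)=W$, so $\eta$ is faithful. It is essentially surjective by Lemma \ref{represent}, applied to frame torsors.

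We show that $\eta$ is full. Let $\phi:\eta(W)\to\eta(W')$ be a morphism. Set $V=W\oplus W'$, and consider the automorphism $g=\left(\begin{smallmatrix}1&0\\\phi&1\end{smallmatrix}\right)$ of $\eta(V)$, with $g_0=x^*g$. The map $u\mapsto gug_0^{-1}$, together with conjugation by $g_0$, is an automorphism in ${\sf S}(X/S,x)$ of the frame torsor of $\eta(V)$. For large $i$, the object $(Y_i,G_i,y_i)$ equalizes it with the identity. This means that $g_0$ commutes with $G_i$ and that $g=\eta(g_0)$. Hence $\phi=\eta(x^*\phi)$.
\end{proof}

In particular, in the situation of Example \ref{first} 1), $\pia$ is the Tannaka group-scheme defined in \cite{EH}.

\begin{thm}\label{comparison}
Let $S$ be a connected regular noetherian scheme. Let $X$ be a flat $S$-scheme of finite type with connected fibers, which is regular at the associated points of the fibers, and let $x\in X(S)$.
\begin{itemize}
\item[1)] For every finite $S$-group-scheme $G$, there are natural bijections
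$$\Hom(\pia,G)\cong\Hom(\pi^N,G)\cong\{\text{pointed $G$-torsors on }X\}/\cong.$$
Thus $\pia(X/S,x)\to\pi^N(X/S,x)$ is the profinite completion.
\item[2)] This homomorphism is faithfully flat on the generic fiber.
\item[3)] If $\dim S\le1$, both group-schemes are flat, and $\pi^N$ is the limit over the torsors under finite flat group-schemes, as in \cite{AEG}.
\end{itemize}
\end{thm}
\begin{proof}
Part 1) follows from Lemma \ref{represent} and Proposition \ref{finite}.

We show 2). Let $\pi^N\to G$ be a homomorphism with $G$ finite, and let $\Gamma\subset G_K$ be the image of $\pia_K$. Choose a closed subgroup-scheme $G'\subset G$ with $G'_K=\Gamma$, by Lemma \ref{generic} 2). For large $i$, the map $\pia\to G$ comes from a homomorphism $G_i\to G$ with generic image $\Gamma$. The preimage of $G'$ then has the same generic fiber as $G_i$. By Lemma \ref{generic} 1), $\pia$ maps to $G'$. By 1), so does $\pi^N$.

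Thus $\pia_K$ and $\pi^N_K$ have the same image in every $G_K$. So $\sO(\pi^N_K)\to\sO(\pia_K)$ is injective. For Hopf algebras over a field, this implies faithful flatness.

We show 3). The schematic closure of $G_K$ in $G$ is now a flat subgroup-scheme. By Lemma \ref{generic} 1), the objects with flat group are cofinal in both categories.
\end{proof}

Together with Proposition \ref{kunz}, this gives:

\begin{cor}\label{iff}
Let $R$ be a noetherian $\mathbb F_p$-algebra with connected spectrum. The following conditions are equivalent.
\begin{itemize}
\item[1)] $R$ is regular.
\item[2)] Every pointed smooth $R$-scheme of finite type with connected fibers has a fundamental group-scheme.
\item[3)] $(\A^1_R,0)$ has a fundamental group-scheme.
\end{itemize}
\end{cor}

We close by showing that 2) of Theorem \ref{comparison} does not extend to all fibers, and that 3) does not extend to all bases.

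\begin{ex}\label{notonto}
Let $R$ be a discrete valuation ring with uniformizer $\varpi$ and $2\in R^\times$. Let $X=\Spec R[z,(1+\varpi z)^{-1}]$, with the group law $z+z'+\varpi zz'$, pointed at $0$. Squaring on $X$ is a torsor under an \'etale group-scheme with trivial closed fiber, namely a N\'eron blow-up of $\mu_2$. Being \'etale, this torsor is stratified relative to $S$. Its push-out to $\mu_2$ is the nontrivial torsor $w^2=1+\varpi z$.

So $\pia\to\mu_2$ is trivial on the closed fiber. On the other hand, $\pi^N\to\mu_2$ is an integral morphism which is generically surjective, hence surjective. Thus \eqref{main} is not surjective.
\end{ex}

\begin{ex}\label{notflat}
Let $R$ be a regular domain of characteristic $p$ and of dimension at least $3$. There is a matrix $(d_{ij}):R^n\to R^l$ whose kernel $N$ is not projective. Set $m=l+n$ and
$$\sG=\Big\{(v,w)\in\G_a^l\times\G_a^n\ :\ w_j^p=\sum_id_{ij}^pv_i\ \text{ for all }j\Big\}.$$
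Let $U=\mathbb P^{2m+1}_R\setminus\mathbb P_R^{2m-1}$ be the total space of $\sO(1)^{2m}$ on $\mathbb P^1_R$, pointed at any $R$-point. The group $\sG$ acts on it by translations, through the subbundle $\sO^m$ given by the Euler sequence. As $\G_a^m/\sG\cong\G_a^n$, the quotient $X=U/\sG$ is Zariski locally an affine space over $\mathbb P^1_R$. So it is smooth with connected fibers.

Finite flat torsors on a regular scheme extend across codimension two \cite[Lemme~2]{MB}, and projective space has trivial fundamental group-scheme \cite{N}. So a pointed finite torsor on $U$ is trivial on $U_K$, and then on $U$ by normality. Since $\sO(U)=R$, the pointed $G$-torsors on $X$, for $G$ finite, correspond to $\Hom(\sG,G)$. This gives a homomorphism $\rho:\sG\to\pi^N$ and an $R$-linear map
$$N\to\Hom(\sG,\alpha_p)=\Hom(\pi^N,\alpha_p)\subset\sO(\pi^N),\qquad\nu\mapsto\sum_j\nu_jw_j.$$

For $f\in\sO(\pi^N)$, the function $\rho^*f$ is integral over $R$. So it is constant along the map $\A^l\to\sG$ given by $v_i=u_i^p$ and $w_j=\sum_id_{ij}u_i$. Differentiating at $u=0$, we see that $\big(\partial\rho^*f/\partial w_j(0)\big)_j$ lies in $N$. This defines a retraction $\sO(\pi^N)\to N$. Hence $\pi^N$ is not flat.
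\end{ex}

\begin{rmk}
The assumptions on the fibers cannot simply be dropped. Let $X$ be smooth over a discrete valuation ring, and let $Z$ be a connected component of the closed fiber missing $x$. Then $\sO_X\to\sO_X(Z)$ is a morphism in $\Strat$ which is invertible at $x$ but not on $X$, so Theorem \ref{tannaka} fails. If $X$ is affine and non-reduced over a field of characteristic $p$, the trivial pointed $\alpha_p$-torsor has nontrivial automorphisms, so $\pi^N$ does not exist.
\end{rmk}

\end{document}
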